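\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Character degrees of the symmetric groups]
{On the Multiplicities of the Character Degrees\\ of the Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 20C30, 05A17; Secondary 05E10, 11P82}
\keywords{partitions, $t$-cores, $t$-quotients, hook lengths, character degrees}

\begin{abstract}
Let $m(n)$ be the largest number of irreducible characters of $S_n$ that have
the same degree. Craven proved that $m(n)\to\infty$, which completed the proof
of a conjecture of Moret\'o on all finite groups. His lower bound is a small
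power of $n$, and the true rate of growth of $m(n)$ was left open.

We show that $\log m(n)$ has order $\sqrt n$. In fact $m(n)>p(n)^{0.22}$ for all
large $n$, where $p(n)$ is the total number of irreducible characters. The proof
expresses the degree through the sizes of the $t$-quotients of a partition and
controls these sizes for all $t$ at once. By contrast, only $O(n^{0.62})$
partitions of $n$ can have the same hook lengths. We also show that the number of
distinct character degrees of $S_n$ is $p(n)^{1-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The irreducible characters $\chi^\lambda$ of the symmetric group $S_n$ are indexed
by the partitions $\lambda$ of $n$. Hardy and Ramanujan \cite{HR} showed that their
number satisfies
\begin{equation}\label{eq:HR}
p(n)\sim\frac{1}{4\sqrt3\,n}\exp\bigl(\pi\sqrt{2n/3}\bigr),
\end{equation}
and Frame, Robinson and Thrall \cite{FRT} found that their degrees are
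\begin{equation}\label{eq:FRT}
\chi^\lambda(1)=\frac{n!}{H(\lambda)},
\end{equation}
where $H(\lambda)$ is the product of the hook lengths of $\lambda$. Conjugate
partitions give the same degree, and there are other coincidences as well. Their
extent is measured by
\begin{align*}
m(n)&=\max_{D}\ \#\{\lambda\vdash n:\ \chi^\lambda(1)=D\},\\
d(n)&=\#\{\chi^\lambda(1):\ \lambda\vdash n\}.
\end{align*}

The function $m(n)$ arises in Brauer's problem of describing the complex group
algebras of finite groups. Moret\'o \cite{Mor} conjectured that the order of a
finite group is bounded in terms of the largest multiplicity of its character
degrees. Using the classification of the finite simple groups, he reduced this
conjecture to the assertion
\begin{equation}\label{eq:craven}
m(n)\to\infty\qquad(n\to\infty).
\end{equation}
Craven \cite{Cr} proved \eqref{eq:craven} by constructing arbitrarily large
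families of partitions with the same multiset of hook lengths. The lower bound
that comes from his construction is a small power of $n$. The trivial upper bound
is $p(n)$. As far as we know, it has remained open where between these extremes
$m(n)$ lies, and even whether $m(n)$ is bounded by a polynomial.

Our main purpose is to answer this question. Put
\begin{equation}\label{eq:kappa}
u=-\log(\sqrt e-1),\qquad B=\int_0^u\frac{x\,dx}{1+e^x},\qquad
\kappa=\sqrt{8B}=0.5665\ldots.
\end{equation}
We prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:main}
\log m(n)\ge\kappa\sqrt n-O\Bigl(\frac{\sqrt n}{\log n}\Bigr).
\end{equation}
Since $\kappa>0.22\,\pi\sqrt{2/3}$, it follows that for all large $n$
\begin{equation}\label{eq:order}
p(n)^{0.22}<m(n)\le p(n),\qquad\text{and so}\qquad\log m(n)\asymp\sqrt n.
\end{equation}
We do not determine the best constant in \eqref{eq:main}. No construction with equal
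hook lengths could give \eqref{eq:order}, because such a family has only
$O(n^{0.62})$ members (Theorem \ref{thm:hooks}).

Our starting point is the way in which Berkovich and Garvan \cite{BG}, building on
Garvan, Kim and Stanton \cite{GKS}, treat Stanley's srank. They split the boundary
of a partition into $t$ words and express the statistic, modulo $4$, through the
resulting $t$-core and $t$-quotient. They then obtain families on which it is
constant by changing the partition while the relevant data stay fixed. For
$t=2$, the only datum that matters is the total size of the quotient. The degree is
a statistic of the same kind. By an observation that goes back at least to Macdonald
\cite{Mac}, it depends only on $n$ and on the total sizes of the $t$-quotients,
where $t$ runs over the prime powers.

The families in \cite{BG} are orbits of an explicit symmetry attached to one value
of $t$. We have to keep the sizes fixed for many values of $t$ at once, and we do
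this by counting. There are $2^L$ boundary words of length $L$. For most primes
$\ell\le L$, the size of the $\ell$-quotient of a random word fluctuates by about
$\sqrt L$. There are about $L/\log L$ such primes, so most words should share about
$(\sqrt L)^{L/\log L}=e^{L/2}$ hook products. The method succeeds because
\[
\sqrt e<2 .
\]
The combination of a variance bound with the pigeonhole principle is familiar from
the Erd\H{o}s--Moser bound for distinct subset sums \cite{ErM} and the
Erd\H{o}s--R\'enyi bound for coin weighing \cite{ER}.

In view of \eqref{eq:order}, one might suspect that $S_n$ has far fewer degrees than
characters. Our second purpose is to show that on the logarithmic scale it does not.
We prove in Theorem \ref{thm:distinct} that
\begin{equation}\label{eq:distinct}
\log d(n)=\pi\sqrt{2n/3}+O\bigl((\log n)^6\bigr).
\end{equation}
We know of no earlier asymptotic formula for $\log d(n)$.

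Section \ref{sec:quot} describes the hook product in terms of $t$-quotients, and
Section \ref{sec:random} bounds the number of its typical values. In Section
\ref{sec:lower} we prove \eqref{eq:main}, together with a refinement and a version
for the alternating groups. Section \ref{sec:upper} contains two upper bounds. In
Section \ref{sec:distinct} we prove \eqref{eq:distinct} and pose a problem.

\section{$t$-quotients and the hook product}\label{sec:quot}

\subsection{Preliminaries}
Throughout, $\ell$ denotes a prime, $v_\ell$ is the $\ell$-adic valuation, and
logarithms are natural. We use the prime number theorem in the form
\begin{equation}\label{eq:PNT}
\sum_{\ell\le x}1=\frac{x}{\log x}+O\Bigl(\frac{x}{(\log x)^2}\Bigr),\qquad
\sum_{\ell\le x}\log\ell=x+O\Bigl(\frac{x}{\log x}\Bigr).
\end{equation}

A \emph{word} is a finite sequence $w=w_1\cdots w_L$ of zeros and ones. It defines a
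partition $\lambda(w)$, in which each one contributes a part equal to the number of
zeros to its left. Parts equal to $0$ are ignored. Thus $w$ describes the boundary
of the diagram. Our letters $1$ and $0$ are the letters $E$ and $N$ of
\cite{BG,GKS}. If $w$ has $r$ ones and $\lambda=\lambda(w)$, then the ones occupy the
positions
\begin{equation}\label{eq:positions}
\lambda_i+r-i+1,\qquad 1\le i\le r.
\end{equation}
The words with $r$ ones and $s$ zeros correspond bijectively to the partitions with
at most $r$ parts, each at most $s$.

An \emph{inversion} of $w$ is a pair $i<j$ with $w_i=0$ and $w_j=1$. The inversions
correspond to the cells of $\lambda(w)$. The zeros and the ones strictly between $i$
and $j$ give the arm and the leg of the cell, so its hook length is $j-i$. Writing
$H(w)$ for $H(\lambda(w))$, we have
\begin{equation}\label{eq:inv}
\abs{\lambda(w)}=\sum_{i<j}(1-w_i)w_j,\qquad
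v_\ell(H(w))=\sum_{i<j}(1-w_i)w_j\,v_\ell(j-i).
\end{equation}

Let $t\ge2$. For $0\le r<t$, let $w^{(r)}$ be the subword formed by the letters $w_i$
with $i\equiv r\pmod t$. Up to their order, the partitions $\lambda(w^{(r)})$ form the
$t$-quotient of $\lambda=\lambda(w)$. Moving the ones to the front within each
subword produces the $t$-core. See \cite[\S2.7]{JK}. The total size of the quotient is
\begin{equation}\label{eq:omega}
\omega_t(\lambda)=\sum_{r=0}^{t-1}\abs{\lambda(w^{(r)})}
=\frac{\abs{\lambda}-\abs{\lambda_{t\text{-core}}}}{t}.
\end{equation}

\subsection{The factorization of the hook product}
The inversions of the subwords $w^{(r)}$ are exactly the inversions $i<j$ of $w$ with
$t\mid j-i$. Hence $\omega_t(\lambda)$ is the number of hook lengths divisible by $t$,
and
\begin{equation}\label{eq:val}
v_\ell(H(\lambda))=\omega_\ell(\lambda)+\omega_{\ell^2}(\lambda)
+\omega_{\ell^3}(\lambda)+\cdots.
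\end{equation}
Only prime powers $t$ occur here. Table \ref{table1} shows the partitions of $6$, up
to conjugation. The partitions $(5,1)$ and $(3,3)$ have different hook lengths, but
they differ only in $\omega_6$, and so they have the same degree.

\begin{table}[ht]
\caption{}\label{table1}
\[
\renewcommand\arraystretch{1.15}
\begin{array}{|c|c|c|ccccc|c|}
\hline
\lambda&w&\text{hook lengths}&\omega_2&\omega_3&\omega_4&\omega_5&\omega_6&\chi^\lambda(1)\\
\hline
(6)&0000001&6,5,4,3,2,1&3&2&1&1&1&1\\
(5,1)&0100001&6,4,3,2,1,1&3&2&1&0&1&5\\
(3,3)&00011&4,3,3,2,2,1&3&2&1&0&0&5\\
(4,2)&001001&5,4,2,2,1,1&3&0&1&1&0&9\\
(4,1,1)&0110001&6,3,2,2,1,1&3&2&0&0&1&10\\
(3,2,1)&010101&5,3,3,1,1,1&0&2&0&1&0&16\\
\hline
\end{array}
\]
\end{table}

\section{The hook product of a random word}\label{sec:random}

In this section $w$ is a random word of length $L$ with independent letters. The
letters need not be identically distributed. We use the bounded differences
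inequality for the variance \cite[Corollary 3.2]{BLM}. It states that if $X$ is a
function of independent random variables, and a change in the $i$-th variable alone
changes $X$ by at most $c_i$, then
\begin{equation}\label{eq:ES}
\Var X\le\frac14\sum_i c_i^2.
\end{equation}

\begin{lemma}\label{lem:var}
For every prime $\ell$, the standard deviation of $v_\ell(H(w))$ is at most
\[
\sigma_\ell:=L^{3/2}/\ell.
\]
\end{lemma}

\begin{proof}
Fix $t\ge2$, and let $L_r$ be the length of $w^{(r)}$. A change in one letter of
$w^{(r)}$ changes the number of its inversions by at most $L_r-1\le L/t$. The $t$
subwords are independent, so \eqref{eq:omega} and \eqref{eq:ES} give
\[
\Var\omega_t(\lambda(w))=\sum_{r=0}^{t-1}\Var\abs{\lambda(w^{(r)})}
\le\sum_{r=0}^{t-1}\frac{L_r}{4}\Bigl(\frac Lt\Bigr)^2=\frac{L^3}{4t^2}.
\]
By \eqref{eq:val} and the triangle inequality, the standard deviation of
$v_\ell(H(w))$ is at most
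\[
\sum_{j\ge1}\frac{L^{3/2}}{2\ell^j}=\frac{L^{3/2}}{2(\ell-1)}\le\sigma_\ell.\qedhere
\]
\end{proof}

We now treat all primes together. We also allow a short word $y$ to be appended to $w$.
This freedom will be used to adjust the size of the partition.

\begin{lemma}\label{lem:few}
Fix $K>0$, and let $L$ be large in terms of $K$. There are a set $\mathcal G$ of words
of length $L$ and a set $\mathcal H$ of positive integers such that
\begin{equation}\label{eq:few}
\PP(w\in\mathcal G)\ge\frac34,\qquad
\log\abs{\mathcal H}\le\frac L2+O_K\Bigl(\frac{L}{\log L}\Bigr),
\end{equation}
and $H(wy)\in\mathcal H$ for every $w\in\mathcal G$ and every word $y$ of length at
most $K\sqrt L$. The implied constant does not depend on the distributions of the
letters.
\end{lemma}

\begin{proof}
Put $L'=L+K\sqrt L$, and let $k$ be the number of primes $\ell\le L'$. We may assume
that $L'\le2L$ and that $\sigma_\ell\ge1$ for these primes. Let
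$\bar v_\ell=\EE\,v_\ell(H(w))$. For a positive integer $D$ define
\[
\delta(D)=\sum_{\ell\le L'}\frac{\abs{v_\ell(D)-\bar v_\ell}}{\sigma_\ell}.
\]
By Lemma \ref{lem:var} we have $\EE\,\delta(H(w))\le k$. Let $\mathcal G$ be the set of
words with $\delta(H(w))\le4k$. Markov's inequality gives
$\PP(w\in\mathcal G)\ge3/4$.

Let $w\in\mathcal G$, and let $y$ have length at most $K\sqrt L$. The inversions of $wy$
are those of $w$, together with some pairs $i<j$ with $L<j\le L'$. For each such $j$,
the product of the new hook lengths $j-i$ divides $(j-1)!$, and
\[
v_\ell((j-1)!)\le\frac{L'}{\ell-1}\le\frac{4L}{\ell}.
\]
Therefore
\[
0\le v_\ell(H(wy))-v_\ell(H(w))\le4K\sigma_\ell,
\]
and so $\delta(H(wy))\le(4+4K)k$. All hook lengths of $\lambda(wy)$ are less than $L'$.
Thus $H(wy)$ belongs to the set
\[
\mathcal H=\{D:\ D\text{ has no prime factor greater than }L',\ \
\delta(D)\le(4+4K)k\}.
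\]

It remains to estimate $\abs{\mathcal H}$. For real $a$ and $\sigma\ge1$,
\[
\sum_{v\in\Z}e^{-\abs{v-a}/\sigma}\le\frac{2}{1-e^{-1/\sigma}}\le2(1+\sigma)\le4\sigma.
\]
An element of $\mathcal H$ is determined by its valuations at the primes $\ell\le L'$.
Hence
\[
\abs{\mathcal H}\le e^{(4+4K)k}\sum_{D\in\mathcal H}e^{-\delta(D)}
\le e^{(4+4K)k}\prod_{\ell\le L'}4\sigma_\ell.
\]
Taking logarithms and using \eqref{eq:PNT}, we obtain
\[
\log\abs{\mathcal H}\le\frac32k\log L-\sum_{\ell\le L'}\log\ell+O_K(k)
=\frac32L-L+O_K\Bigl(\frac{L}{\log L}\Bigr).\qedhere
\]
\end{proof}

For uniformly distributed letters, Lemma \ref{lem:few} already shows that at least
$(2/\sqrt e)^{L-o(L)}$ words of length $L$ have the same hook product. In the next
section we arrange for all the partitions to have a prescribed size. We also bias the
letters, which improves the constant.

\section{Characters of equal degree}\label{sec:lower}

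\subsection{A measure on words}
Let $L=2N$, and put $x_i=i-N-\frac12$ for $1\le i\le 2N$. We compare a word $w$ with the
word $1^N0^N$, which represents the empty partition. Let $I(w)$ be the set of positions
at which the two words differ, and define
\[
E(w)=\sum_{i\in I(w)}\abs{x_i},\qquad q(w)=\sum_{i=1}^{2N}w_i-N.
\]
The sum of $x_i$ over the positions of the ones of $w$ is $E(w)-N^2/2$. If all $N+q(w)$
ones are moved to the front, this sum becomes $(q(w)^2-N^2)/2$. The difference is the
number of inversions, so
\begin{equation}\label{eq:size}
\abs{\lambda(w)}=E(w)-\tfrac12q(w)^2.
\end{equation}

For $\beta>0$ we use the Boltzmann measure
\begin{equation}\label{eq:measure}
\PP(w)=\frac{e^{-\beta E(w)}}{Z},\qquad
Z=\prod_{i=1}^N\bigl(1+e^{-\beta(i-1/2)}\bigr)^2.
\end{equation}
Measures of this type are standard in the study of random partitions; compare
\cite{Fri}. The letters are independent, and $i\in I(w)$ with probability
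$1/(1+e^{\beta\abs{x_i}})$. By symmetry and by \eqref{eq:ES},
\begin{equation}\label{eq:moments}
\EE\,q(w)=0,\qquad \Var q(w)\le\frac N2,\qquad \Var E(w)\le\frac{N^3}2.
\end{equation}

\subsection{The lower bound}
We can now prove our main result.

\begin{theorem}\label{thm:main}
With $\kappa$ as in \eqref{eq:kappa}, the group $S_n$ has at least
\[
\exp\Bigl(\kappa\sqrt n-O\Bigl(\frac{\sqrt n}{\log n}\Bigr)\Bigr)
\]
irreducible characters of one and the same degree.
\end{theorem}

\begin{proof}
Let $n$ be large, and put $\gamma=2B/u^2$. Let $N$ be the largest integer with
$\gamma N^2+7N^{3/2}\le n$. Then
\begin{equation}\label{eq:N}
N=\sqrt{n/\gamma}+O(n^{1/4}),\qquad 7N^{3/2}\le n-\gamma N^2\le8N^{3/2}.
\end{equation}
We use the measure \eqref{eq:measure} with $\beta=u/N$.

We first find many typical words. By the definition of $u$ we have
$\log(1+e^{-u})=\frac12$. Integration by parts therefore gives
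\[
\int_0^u\log(1+e^{-x})\,dx=\frac u2+B.
\]
Comparing sums with integrals, we find that
\begin{align}
\log Z&=\frac2\beta\Bigl(\frac u2+B\Bigr)+O(1)=N+\frac{2B}{u}N+O(1),\label{eq:Z}\\
\EE\,E(w)&=2\sum_{i=1}^N\frac{i-\frac12}{1+e^{\beta(i-1/2)}}=\gamma N^2+O(N).
\label{eq:mean}
\end{align}
Take $\mathcal G$ and $\mathcal H$ from Lemma \ref{lem:few}, with $L=2N$ and $K=25$. Let
$\mathcal W$ be the set of $w\in\mathcal G$ such that
\[
\abs{q(w)}\le2\sqrt N\qquad\text{and}\qquad\abs{E(w)-\EE\,E}\le2N^{3/2}.
\]
By \eqref{eq:moments} and Chebyshev's inequality, each of these two conditions fails
with probability at most $1/8$. Hence $\PP(w\in\mathcal W)\ge1/2$. By \eqref{eq:Z} and
\eqref{eq:mean}, each word of $\mathcal W$ has probability
$\exp(-N-4BN/u+O(\sqrt N))$. It follows that
\begin{equation}\label{eq:W}
\log\abs{\mathcal W}\ge N+\frac{4B}{u}N-O(\sqrt N).
\end{equation}

Next we turn each $w\in\mathcal W$ into a partition of $n$. By \eqref{eq:size} and
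\eqref{eq:mean}, the size of $\lambda(w)$ differs from $\gamma N^2$ by at most
$3N^{3/2}$. So \eqref{eq:N} gives
\[
4N^{3/2}\le n-\abs{\lambda(w)}\le11N^{3/2}.
\]
Let $z=N-q(w)$ be the number of zeros of $w$, so that $N/2\le z\le2N$. Write
\[
n-\abs{\lambda(w)}=az+r,\qquad a,r\in\Z,\quad 0\le r<z.
\]
Then $\sqrt N\le a\le22\sqrt N$. Put $b=\lceil2\sqrt N\rceil$. Since $r<2N\le ab$, some
partition of $r$ has at most $a$ parts, each at most $b$. Choose one, and let $y_w$ be
the corresponding word with $a$ ones and $b$ zeros. Its length is at most $25\sqrt N$.
Counting inversions, we get
\[
\abs{\lambda(wy_w)}=\abs{\lambda(w)}+az+r=n.
\]
Moreover, $H(wy_w)\in\mathcal H$ by Lemma \ref{lem:few}.

By \eqref{eq:positions}, the partition $\lambda(wy_w)$ and the number of ones of $wy_w$
together determine the positions of these ones, and hence they determine $w$. The number
of ones lies between $1$ and $4N$. Thus at least $\abs{\mathcal W}/(4N)$ distinct
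partitions of $n$ have their hook product in $\mathcal H$. By \eqref{eq:FRT} and the
pigeonhole principle,
\[
m(n)\ge\frac{\abs{\mathcal W}}{4N\abs{\mathcal H}}.
\]
By \eqref{eq:few} we have $\log\abs{\mathcal H}\le N+O(N/\log N)$. Together with
\eqref{eq:W}, this gives
\[
\log m(n)\ge\frac{4B}{u}N-O\Bigl(\frac N{\log N}\Bigr).
\]
The theorem now follows from \eqref{eq:N}, because $4B/(u\sqrt\gamma)=\sqrt{8B}=\kappa$.
\end{proof}

The numerical claim in \eqref{eq:order} can be checked by hand. We have
$u=0.43275\ldots$, and $1/(1+e^x)\ge\frac12-\frac x4$ for $x\ge0$. Hence
\[
B\ge\frac{u^2}{4}-\frac{u^3}{12}>0.04,\qquad
\kappa>0.565>0.22\,\pi\sqrt{2/3}=0.5643\ldots.
\]

\subsection{Two consequences}
The characters in Theorem \ref{thm:main} can be made to agree on a whole subgroup, and to
lie in the same $\ell$-block for every small prime $\ell$.

\begin{corollary}\label{cor:restrict}
Let $k=\lfloor n^{1/4}/\log n\rfloor$. There is a set of at least
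$\exp(\kappa\sqrt n-O(\sqrt n/\log n))$ partitions $\lambda$ of $n$ that have the same
$t$-core for each $2\le t\le k$, and whose characters $\chi^\lambda$ all have the same
restriction to $S_k$.
\end{corollary}

\begin{proof}
Put
\[
s_j(\lambda)=\sum_{i\ge1}\Bigl((\lambda_i-i+\tfrac12)^j-(-i+\tfrac12)^j\Bigr).
\]
Kerov and Olshanski \cite{KO} (see also \cite[\S4]{IO}) proved that for $g\in S_k$ the
quantity
\[
n(n-1)\cdots(n-k+1)\,\chi^\lambda(g)/\chi^\lambda(1)
\]
is a polynomial in $s_1(\lambda),\dots,s_k(\lambda)$ whose coefficients do not depend on
$\lambda$. The number $2^js_j(\lambda)$ is an integer of absolute value at most
$(2n)^{j+1}$. The $t$-core of $\lambda$ is determined by the numbers of cells of each of
the $t$ residues in its $t$-residue diagram \cite[\S2.7]{JK}, and these numbers lie
between $0$ and $n$. So the values $s_1,\dots,s_k$ and the $t$-cores for $t\le k$ can be
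prescribed in at most
\[
\exp\bigl(O(k^2\log n)\bigr)=\exp\bigl(O(\sqrt n/\log n)\bigr)
\]
ways. Divide the family of Theorem \ref{thm:main} according to these data, and take the
largest class.
\end{proof}

\begin{corollary}\label{cor:alt}
Theorem \ref{thm:main} also holds for the alternating group $A_n$.
\end{corollary}

\begin{proof}
Each pair of distinct conjugate partitions gives one irreducible character of $A_n$, of
the same degree. Each self-conjugate partition gives two, of half the degree. All these
characters are distinct \cite[\S2.5]{JK}. Among $m(n)$ partitions of equal degree, either
at least half are self-conjugate or at least half are not. In both cases $A_n$ has at
least $m(n)/4$ irreducible characters of equal degree.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Equal degrees}
The quadratic expression in \eqref{eq:inv} also yields a saving over the trivial bound
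$m(n)\le p(n)$. We use decoupling by the Cauchy--Schwarz inequality, as Costello, Tao and
Vu \cite{CTV} do for the quadratic Littlewood--Offord problem.

\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that, for all large $n$,
\[
m(n)\le p(n)\exp(-c\sqrt n/\log n).
\]
\end{theorem}

\begin{proof}
Use the measure \eqref{eq:measure} with $N=n$ and $\beta=\pi/\sqrt{6n}$. Every partition
of $n$ comes from a word with $q(w)=0$ and $E(w)=n$. Since $\log(1+e^{-x})$ is positive
and convex,
\[
\log Z\le\frac2\beta\int_0^\infty\log(1+e^{-x})\,dx=\frac{\pi^2}{6\beta}.
\]
So each of these words has probability at least $\exp(-\pi\sqrt{2n/3})$. By \eqref{eq:HR},
it is enough to show that
\begin{equation}\label{eq:anti}
\PP(H(w)=D)\le\exp(-c'\sqrt n/\log n)
\end{equation}
for every $D$, with an absolute constant $c'>0$.

Let $J=\lfloor\sqrt n\rfloor$, and put
\[
U=\{N-J+1,\dots,N\},\qquad V=\{N+3J+1,\dots,N+4J\}.
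\]
For $i\in U\cup V$ we have $\beta\abs{x_i}\le4\pi/\sqrt6$. Hence each of these letters
takes either value with probability at most $1-\eta$, where $\eta>0$ is absolute.
Condition on all the other letters, and write $H(w)=H(a,b)$, where $a$ and $b$ are the
restrictions of $w$ to $U$ and $V$. Let $a'$ and $b'$ be independent copies of $a$ and
$b$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\PP\bigl(H(a,b)=D\bigr)^4\le\PP\bigl(H(a,b)=H(a',b)=H(a,b')=H(a',b')\bigr).
\end{equation}

Put $\xi=a-a'$ and $\zeta=b-b'$. By \eqref{eq:inv},
\[
v_\ell\Bigl(\frac{H(a',b)H(a,b')}{H(a,b)H(a',b')}\Bigr)
=\sum_{i\in U}\sum_{j\in V}\xi_i\zeta_j\,v_\ell(j-i).
\]
Here $3J<j-i<5J$, so a prime $\ell>3J$ divides $j-i$ only when $j-i=\ell$. The event on the
right of \eqref{eq:CS} therefore implies that
\begin{equation}\label{eq:system}
\sum_{i\in U,\ i+\ell\in V}\xi_i\zeta_{i+\ell}=0\qquad\text{for every prime }\ell>3J.
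\end{equation}

The probability that $\xi=0$ is at most $(1-\eta)^J$. Now fix $\xi\ne0$, and let $i_0$ be
the largest index with $\xi_{i_0}\ne0$. The condition $i_0+\ell\in V$ confines $\ell$ to an
interval of $J$ integers inside $(3J,5J)$. By \eqref{eq:PNT}, this interval contains at
least $J/(2\log J)$ primes when $n$ is large. For each of them, \eqref{eq:system}
determines $\zeta_{i_0+\ell}$ from the $\zeta_j$ with $j<i_0+\ell$. The $\zeta_j$ are
independent, and each takes any given value with probability at most $1-\eta$. So the
right side of \eqref{eq:CS} is at most
\[
(1-\eta)^J+(1-\eta)^{J/(2\log J)}.
\]
This bound does not depend on the conditioning, and \eqref{eq:anti} follows.
\end{proof}

\subsection{Equal hook lengths}
If we ask for equal hook lengths instead of equal hook products, the answer changes
completely. We adapt the argument by which Skiena, Smith and Lemke \cite{SSL} bound the
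number of sets on a line with given mutual distances. It rests on the factorization method
of Rosenblatt and Seymour \cite{RS}.

For a monic polynomial $g\in\Z[z]$, let $g^*(z)=z^{\deg g}g(1/z)$, and let
$\mathcal M(g)=\prod\max(1,\abs{\alpha})$, where $\alpha$ runs over the roots of $g$.
Landau's inequality says that $\mathcal M(g)^2$ is at most the sum of the squares of the
coefficients of $g$. Smyth \cite{Smy} proved that if $g$ is irreducible, $g(0)\neq0$ and
$g^*\ne\pm g$, then $\mathcal M(g)\ge\theta$. Here $\theta=1.3247\ldots$ is the real root
of $z^3-z-1$.

\begin{theorem}\label{thm:hooks}
At most $O(n^{0.62})$ partitions of $n$ have the same multiset of hook lengths.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda(w)$, where $w=w_1\cdots w_L$ begins with $0$ and ends with $1$. Put
$w_i=1$ for $i\le0$ and $w_i=0$ for $i>L$. The polynomial
\[
F_\lambda(z)=\sum_{i=0}^{L}(w_i-w_{i+1})z^i
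\]
is monic, has constant term $1$, and determines $\lambda$. If $\lambda$ has $r$ distinct
part sizes, then $r\le\sqrt{2n}$, and $F_\lambda$ has $2r+1$ nonzero coefficients, all equal
to $\pm1$. Hence $\mathcal M(F_\lambda)=O(n^{1/4})$. Let $s$ be the number of monic
irreducible factors $g$ of $F_\lambda$ with $g^*\ne\pm g$, counted with multiplicity. Smyth's
theorem gives $\theta^s=O(n^{1/4})$.

For $h\in\Z$ let $a_h=\sum_{i\in\Z}(1-w_i)w_{i+h}$, which is a finite sum. Then $a_0=0$. For
$h>0$, the number $a_h$ counts the hooks of length $h$, and
\[
a_{-h}-a_h=\sum_{i\in\Z}(w_i-w_{i+h})=h.
\]
The coefficient of $z^h$ in $F_\lambda(z)F_\lambda(1/z)$ is
\[
\sum_{i\in\Z}(w_i-w_{i+1})(w_{i+h}-w_{i+h+1})=a_{h-1}-2a_h+a_{h+1}.
\]
So if $\mu$ has the same hook lengths as $\lambda$, then
$F_\mu F_\mu^*=F_\lambda F_\lambda^*$.

By unique factorization, an irreducible $g$ with $g^*=\pm g$ has the same multiplicity in
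$F_\mu$ as in $F_\lambda$. For any other irreducible factor $g$, the sum $\nu$ of the
multiplicities of $g$ and $g^*$ is the same in both polynomials. This sum can be split in
$\nu+1\le2^\nu$ ways. Thus the number of possibilities for $F_\mu$ is at most
\[
2^s=O\bigl(n^{\log2/(4\log\theta)}\bigr),
\]
and $\log2/(4\log\theta)=0.616\ldots$.
\end{proof}

In particular, the partitions in Theorem \ref{thm:main} may be chosen so that no two of them
have the same multiset of hook lengths.

\section{The number of distinct degrees}\label{sec:distinct}

The partitions of Section \ref{sec:lower} have short hooks, so their hook products involve
few primes. We now go the other way. We place a few long rows on top of a partition $\mu$, in
such a way that each letter of the boundary of $\mu$ is detected by a prime of its own. The
rows are chosen by the greedy covering argument used for additive complements by Lorentz
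\cite{Lor}; see Erd\H{o}s \cite{Er54} for complements of the primes.

For large $n$, put
\[
M=\lceil\sqrt n\log n\rceil,\qquad R=\lceil10M(\log n)^3\rceil,\qquad
k_0=\lceil(\log n)^2\rceil.
\]

\begin{lemma}\label{lem:cover}
If $n$ is large, there are integers $X_1>\dots>X_k$ in $(R+M,2R-M]$, with $k\le k_0$ and
$X_i-X_{i+1}>2M$, such that for every integer $b\in(-M,M]$ at least one of the numbers
$X_i-b$ is prime.
\end{lemma}

\begin{proof}
Say that $X$ \emph{covers} $b$ if $X-b$ is prime. We choose the integers one at a time and
sort them at the end. Suppose that fewer than $k_0$ have been chosen. Call an integer of
$(R+M,2R-M]$ \emph{available} if its distance from each chosen integer exceeds $2M$. The
number of integers in this interval that are not available is at most
\[
(4M+1)k_0=\bigl(\tfrac25+o(1)\bigr)\frac{R}{\log n}.
\]
Since $\log R\sim\frac12\log n$, the interval $(R+2M,2R-2M]$ contains $(2+o(1))R/\log n$
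primes $\ell$. For each of them and each $b\in(-M,M]$, the integer $\ell+b$ lies in
$(R+M,2R-M]$ and covers $b$. So every $b$ is covered by at least $R/\log n$ available
integers.

There are at most $R$ available integers. Hence one of them covers a proportion at least
$1/\log n$ of those $b$ that are not yet covered, and we choose it. Since
\[
2M\Bigl(1-\frac1{\log n}\Bigr)^{k_0}\le\frac{2M}{n}<1,
\]
every $b$ is covered after at most $k_0$ steps.
\end{proof}

\begin{theorem}\label{thm:distinct}
The number of distinct degrees of the irreducible characters of $S_n$ satisfies
\[
p(n)\exp\bigl(-O((\log n)^6)\bigr)\le d(n)\le p(n).
\]
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Take $X_1,\dots,X_k$ from Lemma \ref{lem:cover}, and put
$\rho_i=X_i-k+i-1$. Then $\rho_1>\dots>\rho_k\ge M$, and
\[
n':=n-\sum_{i=1}^k\rho_i=n-O\bigl(\sqrt n(\log n)^6\bigr).
\]
Let $\mathcal P$ be the set of partitions of $n'$ with at most $M$ parts, each at most $M$.
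Erd\H{o}s and Lehner \cite{EL} proved that almost all partitions of $n'$ have
$(\frac{\sqrt6}{2\pi}+o(1))\sqrt{n'}\log n'$ parts. By conjugation, the same estimate holds
for the largest part. So for large $n$, by \eqref{eq:HR},
\begin{equation}\label{eq:P}
\abs{\mathcal P}\ge\tfrac12p(n')\ge p(n)\exp\bigl(-O((\log n)^6)\bigr).
\end{equation}

For $\mu\in\mathcal P$ consider the partition
\[
\widehat\mu=(\rho_1,\dots,\rho_k,\mu_1,\mu_2,\dots)
\]
of $n$. We claim that $H(\widehat\mu)$ determines $\mu$. Let $\mu'$ be the conjugate of
$\mu$. The numbers $j-\mu'_j$, for $1\le j\le M$, are strictly increasing. They form a subset
$\mathcal B(\mu)$ of $(-M,M]$, and this subset determines $\mu$.

The cells of $\widehat\mu$ below row $k$ have the hook lengths of $\mu$. The hook lengths of
the cells to the right of column $M$ do not depend on $\mu$; let $C$ be their product. For
$i\le k$ and $j\le M$, the cell $(i,j)$ has hook length
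\[
(\rho_i-j)+(k+\mu'_j-i)+1=X_i-(j-\mu_j').
\]
Therefore
\begin{equation}\label{eq:factor}
H(\widehat\mu)=C\,H(\mu)\prod_{b\in\mathcal B(\mu)}\prod_{i=1}^k(X_i-b).
\end{equation}

The numbers $X_i-b$, with $1\le i\le k$ and $-M<b\le M$, are pairwise distinct and lie in
$(R,2R)$. For each $b$, choose a prime $\ell_b$ among $X_1-b,\dots,X_k-b$. Since $\ell_b>R$,
it divides no other integer of $(R,2R)$. It does not divide $H(\mu)$, because the hook lengths
of $\mu$ are less than $2M<R$. So \eqref{eq:factor} gives
\[
v_{\ell_b}\bigl(H(\widehat\mu)\bigr)-v_{\ell_b}(C)=
\begin{cases}
1,&\text{if }b\in\mathcal B(\mu),\\
0,&\text{otherwise.}
\end{cases}
\]
This proves the claim. By \eqref{eq:FRT} we have $d(n)\ge\abs{\mathcal P}$, and the theorem
follows from \eqref{eq:P}.
\end{proof}

Formula \eqref{eq:distinct} follows from Theorem \ref{thm:distinct} and \eqref{eq:HR}. It
holds for $A_n$ as well, since the degrees of $A_n$ arise from those of $S_n$ by keeping or
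halving them.

For $d(n)$ we thus know the constant in front of $\sqrt n$. For $m(n)$ we know the order of
$\log m(n)$, but about the constant we know only that
\[
0.5665\ldots=\kappa\le\liminf_{n\to\infty}\frac{\log m(n)}{\sqrt n}
\le\limsup_{n\to\infty}\frac{\log m(n)}{\sqrt n}\le\pi\sqrt{2/3}=2.565\ldots.
\]
This leaves the following question.

\medskip
\noindent
\textbf{Problem}. Does $\log m(n)/\sqrt n$ converge, and is its limit $\kappa$?

\end{document}
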